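\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{\textit{#1}}}
\newcommand{\reals}{\mathbb R}
\newcommand{\set}[1]{\lbrace #1\rbrace}
\newcommand{\join}{\vee}
\newcommand{\meet}{\wedge}
\newcommand{\covered}{\lessdot}
\newcommand{\inv}{\operatorname{inv}}

\subjclass[2020]{20F55, 06B10}
\title{Equivariant homomorphisms between weak orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reading proved that the weak order on a finite Coxeter group $W'$ is a lattice-homomorphic image of the weak order on a finite Coxeter group $W$ exactly when the diagram of $W'$ can be reached from that of $W$ by discarding vertices and edges and lowering labels.
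In types $H_3$ and $H_4$, his proof is a computer calculation.
We give a short proof that can be checked by hand in every type.
It rests on an identity that expresses left multiplication by a simple reflection through joins and meets.
Because of this identity, suitable maps commuting with a standard parabolic subgroup need only be tested in rank at most two.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro}

The regions cut out by the reflecting hyperplanes of a finite Coxeter group $W$, ordered by the sets of hyperplanes separating them from a base region, form a lattice called the weak order~\cite{orderings}.
Its lattice quotients~\cite{congruence} include the Cambrian lattices~\cite{cambrian} and, in simply laced types, the lattices of torsion classes over quotients of preprojective algebras~\cite{DIRRT}.
Reading~\cite{homs} determined which weak orders occur among these quotients.
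Here we give a short proof of his theorem.

A \newword{homomorphism} will always mean a map of lattices preserving joins and meets, and the name of a Coxeter group will also stand for its weak order.
We start with an example, taken from the part of the theorem that previously required a computer.

\begin{example}\label{stretch}
Let $\varphi=(1+\sqrt5)/2$.
In suitable linear coordinates, the fifteen reflecting planes of $H_3$ are
\[x_i=0,\qquad x_i=x_j,\qquad x_i+\varphi x_j=0,\qquad x_i+\varphi x_j+\varphi x_k=0,\]
with $i,j,k$ distinct, and the base region is $0<x_1<x_2<x_3$.
Pick a point in a region and multiply each of its \emph{positive} coordinates by $\varphi$.
Then list the indices in order of increasing absolute value of the new coordinates, each index carrying the sign of its coordinate.
For instance, $(2,-3,1)$ becomes $(2\varphi,-3,\varphi)$, which yields the signed permutation $3(-2)1$.

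This rule is a surjective homomorphism $H_3\to B_3$, and with four coordinates it is a surjective homomorphism $H_4\to B_4$.
The rule commutes with permutations of the coordinates, and we will see that this symmetry reduces both claims to a check in the $(x_1,x_2)$-plane.
\end{example}

Write $m$ and $m'$ for the Coxeter matrices of $(W,S)$ and $(W',S')$.
Following~\cite{homs}, we say that there is a \newword{diagram homomorphism} from $(W,S)$ to $(W',S')$ if deleting vertices, erasing edges and decreasing edge labels can turn the first Coxeter diagram into a copy of the second.
In other words, $S'$ can be identified with a subset of $S$ in such a way that $m'(r,s)\le m(r,s)$ for all $r,s\in S'$.

\begin{theorem}[Reading]\label{main}
For finite Coxeter systems $(W,S)$ and $(W',S')$, the following are equivalent.
\begin{enumerate}
\item Some lattice homomorphism maps the weak order on $W$ onto the weak order on $W'$.
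\item There is a diagram homomorphism from $(W,S)$ to $(W',S')$.
\end{enumerate}
\end{theorem}

This is the main theorem of~\cite{homs}, where it is Theorem~1.2.
Its difficulty lies in decreasing a label in rank at least three.
Reading treats $B_n\to A_n$ through the combinatorics of shards and signed permutations, and treats the maps out of $F_4$, $H_3$ and $H_4$ by computer.
For Weyl groups, \cite[Remark~9.3]{homs} outlines two shorter routes, credited largely to a referee.
They combine a type-by-type fact about root posets with the theory of polygonal lattices or of biclosed sets, and they do not reach $H_3$ or $H_4$.
The maps $B_n\to A_n$ are revisited with arc diagrams in~\cite{BRT}.
We know of no earlier proof of Theorem~\ref{main} that avoids machine computation.

Our proof uses only textbook facts about Coxeter groups.
Section~\ref{delete sec} contains the easy parts of the theorem.
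Section~\ref{equiv sec} proves a criterion for a change of coordinates, commuting with a standard parabolic subgroup, to induce a homomorphism.
Section~\ref{label sec} applies the criterion twice.
The identity map takes care of $B_n$, $F_4$, $H_3$ and $H_4$ at once when the target is of type~$A$, and the map of Example~\ref{stretch} takes care of $H_n\to B_n$.

\begin{remark}\label{credit}
The arguments of Section~\ref{delete sec} and the treatment of dihedral groups are essentially those of \cite[Sections~2, 3 and~5]{homs}, and are repeated to keep the proof self-contained.
For Weyl groups, the idea of defining a homomorphism by passing to a subarrangement comes from \cite[Section~9]{homs}; the first such map from $B_n$ to $A_n$ is due to Simion~\cite{Simion}.
What is new, as far as we know, is the criterion and its application to the noncrystallographic groups.
\end{remark}

\begin{remark}\label{scope}
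The paper~\cite{homs} contains further theorems.
For example, a surjective homomorphism is determined in rank two, and when no vertex is deleted one can be chosen whose congruence is generated in degree two.
We neither use nor reprove these results.
\end{remark}

\section{Deleting vertices and erasing edges}\label{delete sec}

This section proves that (1) implies (2) in Theorem~\ref{main} and constructs the homomorphisms that delete vertices and erase edges.

Let $(W,S)$ be a finite Coxeter system with length function $\ell$, longest element $w_0$ and set of reflections $T$.
The \newword{inversion set} of $w$ is $\inv(w)=\set{t\in T:\ell(tw)<\ell(w)}$, and $v\le w$ in the weak order if and only if $\inv(v)\subseteq\inv(w)$.
Primes mark the corresponding objects for $W'$.
We use the following standard facts; see~\cite{BB}, especially Chapter~3.
\begin{enumerate}
\item[(W1)] $W$ is a lattice with minimum $1$, maximum $w_0$ and set of atoms $S$.
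If $v\covered w$ is a cover relation, then $\inv(w)\setminus\inv(v)$ is a single reflection $t$, and $v=tw$.
\item[(W2)] $\inv(ww_0)=T\setminus\inv(w)$, so $w\mapsto ww_0$ exchanges joins and meets.
\item[(W3)] For $s\in S$, the intervals $[1,sw_0]$ and $[s,w_0]$ partition $W$, and left multiplication by $s$ is an order isomorphism from each to the other.
\item[(W4)] For $K\subseteq S$, the subgroup $W_K$ generated by $K$, with its own weak order, is the interval $[1,w_0(K)]$, where $w_0(K)=\bigvee K$.
For each $w\in W$ there is an element $w_K\in W_K$ with $\inv(w_K)=\inv(w)\cap W_K$.
\end{enumerate}

\begin{proposition}\label{necessary}
If $\eta:W\to W'$ is a surjective homomorphism, then there is a diagram homomorphism from $(W,S)$ to $(W',S')$.
\end{proposition}
\begin{proof}
If $\eta(v)\le\eta(w)$, then $\eta(v)=\eta(v\meet w)$.
Hence $\eta$ maps each interval $[1,w]$ \emph{onto} $[1',\eta(w)]$.
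For $s\in S$, the interval $[1',\eta(s)]$ therefore has at most two elements, so $\eta(s)\in S'\cup\set{1'}$.
Since $\bigvee\eta(S)=\eta(w_0)=w'_0$, fact (W4) shows that $\eta(S)$ contains all of $S'$.
Identify each element of $S'$ with one of its preimages in $S$.
For distinct $r,s\in S'$, the interval $[1,r\join s]$ of $W$, which has $2m(r,s)$ elements, maps onto the interval $[1',r\join s]$ of $W'$, which has $2m'(r,s)$.
\end{proof}

The first assertion of the next proposition is due to Jedli\v{c}ka~\cite{Jed} and Reading~\cite{congruence}.

\begin{proposition}\label{parabolic}
For $K\subseteq S$, the map $w\mapsto w_K$ is a homomorphism $W\to W_K$.
If $K_1,\ldots,K_p\subseteq S$ are pairwise disjoint, then $w\mapsto(w_{K_1},\ldots,w_{K_p})$ is a surjective homomorphism $W\to W_{K_1}\times\cdots\times W_{K_p}$.
\end{proposition}
\begin{proof}
By (W4), $w_K=w\meet w_0(K)$, so $w\mapsto w_K$ preserves meets.
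Comparing inversion sets gives $(ww_0)_K=w_Kw_0(K)$, so by (W2) it also preserves joins.
If $v_i\in W_{K_i}$ for each $i$, then $(v_i)_{K_j}=1$ for $j\neq i$, and thus $v_1\join\cdots\join v_p$ maps to $(v_1,\ldots,v_p)$.
\end{proof}

\section{Equivariant homomorphisms}\label{equiv sec}

In this section we prove the criterion on which the rest of the argument depends.

We let $W$ act on the dual $V$ of its standard geometric representation; see \cite[Chapters~1 and~5]{Humphreys}.
The simple roots $\alpha_s$ are then a basis of linear functions on $V$, with
\begin{equation}\label{action}
s\alpha_s=-\alpha_s\qquad\text{and}\qquad s\alpha_r=\alpha_r+2\cos\bigl(\pi/m(r,s)\bigr)\,\alpha_s\quad\text{for }r\neq s.
\end{equation}
We allow ourselves to rescale each $\alpha_s$ by a positive constant.
Let $D$ be the set where every $\alpha_s$ is positive.
The \newword{regions}, that is, the components of the complement of the reflecting hyperplanes, are the sets $wD$, one for each $w\in W$.
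A reflection lies in $\inv(w)$ exactly when its hyperplane separates $wD$ from $D$.

For $x\in wD$, put $\rho(x)=w$.
Thus $\rho(ux)=u\rho(x)$ for $u\in W$, and $s\le\rho(x)$ if and only if $\alpha_s(x)<0$.
More generally, $\rho(x)_K$ records the position of $x$ relative to the reflecting hyperplanes of $W_K$.

Now let $(W,S)$ and $(W',S)$ be finite Coxeter systems acting in this way on one space $V$, with the same functions $\alpha_s$.
Let $J\subseteq S$ be a set of generators each of which acts by the same linear map in the two groups, so that we may identify $W_J$ with $W'_J$.

\begin{theorem}\label{criterion}
Let $F:V\to V$ be a homeomorphism and let $K\subseteq S$.
Assume:
\begin{enumerate}
\item[(a)] $F$ commutes with $W_J$ and preserves the sign of $\alpha_s$ for every $s\in S$.
\item[(b)] There is a homomorphism $\theta:W_K\to W'_K$ with $\theta(\rho(x)_K)=\rho'(F(x))_K$ whenever $\rho(x)$ and $\rho'(F(x))$ are both defined.
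\item[(c)] Every reflecting hyperplane of $W'$ is carried by some element of $W_J$ to the hyperplane of a reflection in $S\cup W'_K$.
\end{enumerate}
Then $\rho(x)\mapsto\rho'(F(x))$ is a well-defined surjective homomorphism $W\to W'$.
\end{theorem}

Left multiplication by $s$ does not preserve joins and meets.
The key point is that it can still be computed from them.

\begin{lemma}\label{identity}
Let $s\in S$ and $y,z\in W$.
If both or neither of $y\ge s$ and $z\ge s$ hold, then $s(y\join z)=sy\join sz$ and $s(y\meet z)=sy\meet sz$.
If $y\not\ge s$ and $z\ge s$, then
\begin{align}
s(y\join z)&=\bigl((y\join s)\meet sw_0\bigr)\join sz,\label{join id}\\
s(y\meet z)&=sy\meet\bigl((z\meet sw_0)\join s\bigr).\label{meet id}
\end{align}
\end{lemma}
\begin{proof}
The first assertion follows from (W3).
For the second, put $p=y\join s$.
Since $y<p$, there is an element $q$ with $y\le q\covered p$.
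We have $q\not\ge s$, because $p$ is the least upper bound of $y$ and $s$.
So $s$ is the inversion of $p$ that $q$ lacks, and $q=sp$ by (W1).
Moreover, $q\le p\meet sw_0<p$ by (W3), so $sp=q=p\meet sw_0$.
Both $p$ and $z$ lie above $s$, and hence
\[s(y\join z)=s(p\join z)=sp\join sz=(p\meet sw_0)\join sz.\]
This is \eqref{join id}.
To obtain \eqref{meet id}, apply \eqref{join id} to the pair $zw_0,yw_0$, multiply on the right by $w_0$, and use (W2).
\end{proof}

The argument showing that $sp\covered p$ is borrowed from \cite[Lemma~2.8]{sort_camb}.
The operation of interchanging the two intervals in (W3) is studied for general lattices in~\cite{Nagano}.

\begin{proof}[Proof of Theorem~\ref{criterion}]
Let $G\subseteq W\times W'$ be the set of pairs $\bigl(\rho(x),\rho'(F(x))\bigr)$, where $x$ runs over the points at which both entries are defined.
These points are dense in $V$, as are their images under $F$, so $G$ projects onto $W$ and onto $W'$.
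Let $L$ be the sublattice of $W\times W'$ generated by $G$.
A map of lattices is a homomorphism exactly when its graph is a sublattice.
It therefore suffices to show that $L$ is the graph of a function, which we do in three steps.

\smallskip\noindent
\textbf{Step 1:} \textit{Every $(w,v)\in L$ satisfies}
\begin{equation}\label{low rank}
w_{\set{s}}=v_{\set{s}}\ \text{ for all }s\in S,\qquad\text{and}\qquad\theta(w_K)=v_K.
\end{equation}
These equations hold on $G$ by (a) and (b).
By Proposition~\ref{parabolic}, each of them asserts that two homomorphisms defined on $W\times W'$ agree, so each defines a sublattice.
Hence they hold on $L$.

\smallskip\noindent
\textbf{Step 2:} \textit{$L$ is stable under the action $u(w,v)=(uw,uv)$ of $W_J$.}
By (a), the set $G$ is stable under $W_J$.
It contains $(1,1')$ and $(w_0,w'_0)$, which come from points of $D$ and of $-D$.
Fix $s\in J$.
Then $G$ also contains $(s,s)$ and $(sw_0,sw'_0)$.

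Let $M=\set{y\in L:sy\in L}$, and take $y,z\in M$.
By Step~1, the two entries of $y$ are either both above $s$ or both not, and likewise for $z$.
So the same case of Lemma~\ref{identity} applies in $W$ as in $W'$.
It expresses $s(y\join z)$ and $s(y\meet z)$ through joins and meets of
\[y,\quad z,\quad sy,\quad sz,\quad(s,s),\quad(sw_0,sw'_0),\]
all of which belong to $L$.
Thus $M$ is a sublattice containing $G$, and so $M=L$.

\smallskip\noindent
\textbf{Step 3:} \textit{If $(w,v_1)$ and $(w,v_2)$ are in $L$, then $v_1=v_2$.}
Let $H$ be a reflecting hyperplane of $W'$.
Use (c) to choose $u\in W_J$ such that $uH$ is the hyperplane of a reflection $t\in S\cup W'_K$.
By Step~2, both $(uw,uv_1)$ and $(uw,uv_2)$ are in $L$.
By \eqref{low rank}, the element $uw$ alone decides whether $t\in\inv(uv_i)$.
Therefore $uH$ does not separate $uv_1D$ from $uv_2D$, that is, $H$ does not separate $v_1D$ from $v_2D$.
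As $H$ was arbitrary, $v_1=v_2$.
\end{proof}

\section{Decreasing edge labels}\label{label sec}

We now construct the homomorphisms that decrease a label, and then assemble the proof of Theorem~\ref{main}.

\subsection{Dihedral groups}\label{dihedral sec}
Removing $1$ and $w_0$ from $I_2(m)$ leaves two chains of $m-1$ elements, each beginning at one of the generators.
Elements of different chains have meet $1$ and join $w_0$.
The following is an immediate consequence.

\begin{proposition}\label{dihedral}
A map $I_2(m)\to I_2(m')$ is a homomorphism if it sends $1$ to $1'$, sends $w_0$ to $w'_0$, and sends each of the two chains to the corresponding chain in an order-preserving way.
In particular, a surjective homomorphism exists whenever $2\le m'\le m$.
\end{proposition}

\subsection{Homomorphisms onto $A_n$}\label{A sec}
Suppose that the diagram of $W$ is a path with vertices $s_1,\ldots,s_n$, in that order.
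Suppose also that the edge $s_k$---$s_{k+1}$ has label $m\ge3$ and that all other edges have label $3$.
Put $c=2\cos(\pi/m)$, write $\alpha_i$ for $\alpha_{s_i}$, and divide $\alpha_1,\ldots,\alpha_k$ by $c$.
Then \eqref{action} gives $s_i\alpha_j=\alpha_j+\alpha_i$ whenever $|i-j|=1$, with the single exception
\begin{equation}\label{exception}
s_k\alpha_{k+1}=\alpha_{k+1}+c^2\alpha_k.
\end{equation}
Identify $V$ with $\reals^{n+1}/\reals(1,\ldots,1)$, using coordinates $x_0,\ldots,x_n$ with $\alpha_i=x_i-x_{i-1}$.
For $i\neq k$, the generator $s_i$ now acts by exchanging $x_{i-1}$ and $x_i$, \emph{whatever the value of $m$}.
Let $J=S\setminus\set{s_k}$.
Then $W_J$ is the group that permutes each of the two blocks $\set{x_0,\ldots,x_{k-1}}$ and $\set{x_k,\ldots,x_n}$.
So any two finite groups of this kind with the same $n$ and $k$ are in the situation of Section~\ref{equiv sec}.

\begin{proposition}\label{onto A}
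Every finite Coxeter group $W$ with such a diagram has a surjective homomorphism to $A_n$.
\end{proposition}
\begin{proof}
Let $W'$ be the group with $m=3$, which is $A_n$.
For this group $c=1$, so $s_k$ also exchanges two coordinates, and the reflecting hyperplanes are $x_i=x_j$.
Apply Theorem~\ref{criterion} with $F$ the identity and $K=\emptyset$.
Conditions (a) and (b) are trivial.
If $x_i$ and $x_j$ are in the same block, then $W_J$ carries $x_i=x_j$ to the hyperplane of an element of $J$.
Otherwise it carries $x_i=x_j$ to $x_{k-1}=x_k$, the hyperplane of $s_k$.
This is (c).
\end{proof}

\subsection{Homomorphisms from $H_n$ to $B_n$}\label{H sec}
Keep the coordinates above, take $k=1$, and normalize by $x_0=0$.
Now $V=\reals^n$ and $\alpha_1=x_1$, and $W_J$ is the group of all permutations of $x_1,\ldots,x_n$.
By \eqref{exception}, the remaining generator acts by
\begin{equation}\label{s1}
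s_1x_1=-x_1,\qquad s_1x_j=x_j+(c^2-2)x_1\quad\text{for }j\ge2.
\end{equation}

\begin{proposition}\label{onto B}
For $n=3,4$, there is a surjective homomorphism $H_n\to B_n$.
\end{proposition}
\begin{proof}
Let $W=H_n$ and $W'=B_n$ be the groups with $m=5$ and $m=4$.
Define
\[F(x)=\bigl(f(x_1),\ldots,f(x_n)\bigr),\qquad\text{where}\qquad
f(t)=\begin{cases}\varphi t&\text{if }t\ge0,\\ t&\text{if }t\le0.\end{cases}\]
We apply Theorem~\ref{criterion} with $K=\set{s_1,s_2}$.

The map $F$ is a homeomorphism commuting with permutations of the coordinates.
It preserves the signs of $x_1$ and of $x_i-x_{i-1}$, because $f$ is strictly increasing and $f(0)=0$.
This is (a).

For $W'$ we have $c^2=2$, so by \eqref{s1}, $W'$ is the group of signed permutations of the coordinates.
Its reflecting hyperplanes are $x_i=0$ and $x_i=\pm x_j$.
Permuting coordinates carries them to $x_1=0$ and $x_1=\pm x_2$, which are hyperplanes of $W'_K$.
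This is~(c).

Condition (b) concerns only the $(x_1,x_2)$-plane.
For $W$ we have $c^2=\varphi+1$, so $s_1(x_2-x_1)=x_2+\varphi x_1$.
Since $s_2$ exchanges $x_1$ and $x_2$, the five reflecting lines of $W_K$ are
\[x_1=0,\qquad x_2=0,\qquad x_1=x_2,\qquad x_2+\varphi x_1=0,\qquad x_1+\varphi x_2=0.\]
The four reflecting lines of $W'_K$ are the first three of these and $x_1+x_2=0$.
On this plane, $F$ takes rays to rays and preserves their cyclic order.
It maps each of the six rays on the first three lines to itself, and
\[F(-\varphi,1)=(-\varphi,\varphi),\qquad F(1,-\varphi)=(\varphi,-\varphi).\]
Thus eight of the ten rays for $W_K$ are sent to the eight rays for $W'_K$.
Each sector for $W_K$ is therefore sent into a single sector for $W'_K$, and this defines a map $\theta:W_K\to W'_K$ satisfying the equation in (b).
It sends the sectors $0<x_1<x_2$ and $0>x_1>x_2$ to themselves, so it preserves the bottom and top elements.
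The two chains of Section~\ref{dihedral sec} are the two ways around the origin from the first of these sectors to the second.
So $\theta$ sends each chain to the corresponding chain in an order-preserving way, and it is a homomorphism by Proposition~\ref{dihedral}.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{necessary} shows that (1) implies (2).
Conversely, suppose that $S'\subseteq S$ and that $m'\le m$ on $S'$.
Let $K_1,\ldots,K_p$ be the vertex sets of the components of the diagram of $W'$, so that $W'$ is the product of the lattices $W'_{K_i}$.
By Proposition~\ref{parabolic}, it is enough to map each $W_{K_i}$ onto $W'_{K_i}$.
We may thus assume that $S'=S$ and that the diagram of $W'$ is connected.

We now use the classification of finite Coxeter groups \cite[Chapter~2]{Humphreys}.
The diagram of $W$ has no cycles and contains every edge of the diagram of $W'$, so the two diagrams have the same edges.
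If they also have the same labels, there is nothing to prove.
Otherwise $W$ has a label greater than $3$.
Then either $W$ is dihedral, and Proposition~\ref{dihedral} applies, or $W$ is $B_n$, $F_4$, $H_3$ or $H_4$.
In the latter cases the diagram is a path with exactly one label greater than $3$, and that label is $4$ or $5$.
If it is decreased to $3$, apply Proposition~\ref{onto A}.
If it is decreased from $5$ to $4$, apply Proposition~\ref{onto B}.
\end{proof}

\begin{remark}
Proposition~\ref{onto A}, with $W=B_n$ and $k=1$, recovers Simion's map.
In Proposition~\ref{onto B}, the map $\theta$ identifies $s_1$ with $s_1s_2$ and identifies $s_2s_1$ with $s_2s_1s_2$.
So the rule of Example~\ref{stretch} is a closed formula for the homomorphism found by computer in Case~3 of the proof of \cite[Theorem~7.4]{homs}.
\end{remark}

\end{document}
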